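\documentclass{amsart}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.75cm,bottom=2.75cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Wop{W_0^{1,p}(\Omega)}
\def\Linfty{L^{\infty}(\Omega)}

\begin{document}

\title[A short proof of multiplicity]{A short proof of multiplicity for a $p$-Laplacian problem with critical growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J20, 35J25, 35J92}
\keywords{$p$-Laplacian, critical growth in the gradient, Palais--Smale condition, mountain pass}

\begin{abstract}
We study the problem
\[ \tag{$P_\lambda$} -\Delta_p u=\lambda c(x)|u|^{p-2}u+\mu|\nabla u|^p+h(x),\quad u\in\Wop\cap\Linfty, \]
in a bounded domain $\Omega\subset\R^N$, with $\mu>0$, $c\gneqq0$ and $c,h\in L^q(\Omega)$, $q>\max\{N/p,1\}$. De Coster and Fern\'andez proved that $(P_\lambda)$ has two solutions for small $\lambda>0$ whenever $(P_0)$ is solvable. We give a short proof of this theorem in its full generality. No lower solution is needed, and Palais--Smale sequences are bounded by one use of the Cauchy--Schwarz inequality. Their existence and uniqueness results for $\lambda\le0$ follow from the same setting.
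\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the Dirichlet problem
\begin{equation}\label{P}\tag{$P_\lambda$}
-\Delta_p u=\lambda c(x)|u|^{p-2}u+\mu|\nabla u|^p+h(x),\quad u\in\Wop\cap\Linfty,
\end{equation}
where $1<p<\infty$ and $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Our hypotheses are
\begin{equation}\label{A}\tag{$A$}
\left\{
\begin{aligned}
&\Omega \text{ is a bounded domain of } \R^N,\ N\ge2,\\
&c,\,h\in L^q(\Omega) \text{ with } q>\max\{N/p,1\},\\
&c\gneqq0, \text{ and } \mu \text{ is a positive constant}.
\end{aligned}
\right.
\end{equation}

For $\lambda\le0$, the existence theory goes back to Boccardo, Murat and Puel \cite{BMP92}, with later contributions including \cite{FM,ADJT}. For $\lambda>0$, uniqueness is lost. When $p=2$, Jeanjean and Sirakov \cite{JS} found two solutions for small data, and their result was developed in \cite{ADJT,DJ,JRQ,DF2}. When $p\ne2$, a related model is treated in \cite{AB}. Chaouai and Maatouk \cite{CMa} studied \eqref{P} for $p<N$ with both $\lambda c$ and $h$ small, and non-negative solutions of more general equations are obtained in \cite{CT} from a boundary weak Harnack inequality.

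De Coster and Fern\'andez \cite[Theorem 1.4]{DF} covered every $p>1$, and asked nothing more of $h$ than the solvability of $(P_0)$. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{main}
Under \eqref{A}, let $(P_0)$ be solvable. Then there is $\Lambda>0$ such that \eqref{P} has at least two solutions whenever $0<\lambda<\Lambda$.
\end{theorem}

Along the way we recover \cite[Theorem 1.3]{DF}. For $V\in L^q(\Omega)$, put
\[
M_\lambda(V)=\inf\Big\{\int_\Omega\big(|\nabla\psi|^p-V|\psi|^p\big)\,dx:\ \psi\in\Wop,\ \|\nabla\psi\|_p=1,\ \lambda c\psi=0\text{ a.e.}\Big\},
\]
with $\inf\emptyset=+\infty$, and let $m_p=M_0\big((\frac{\mu}{p-1})^{p-1}h\big)$.

\begin{theorem}\label{thP0}
Under \eqref{A}, the solvability of $(P_0)$ is equivalent to $m_p>0$.
\end{theorem}

With little extra work we also obtain \cite[Theorems 1.1 and 1.2]{DF}.

\begin{theorem}\label{coercive}
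Let $\lambda\le0$, and let $\Omega$, $c$, $h$ be as in \eqref{A}.
\begin{enumerate}
\item[i)] Let $\mu\in\Linfty$ and $a_\pm=\big(\frac{\|\mu^\pm\|_\infty}{p-1}\big)^{p-1}$. If $M_\lambda(a_+h)>0$ and $M_\lambda(-a_-h)>0$, then \eqref{P} is solvable.
\item[ii)] If $\mu$ is a positive constant, there is at most one solution.
\end{enumerate}
\end{theorem}

\begin{remark}
\mbox{}
\begin{itemize}
\item[a)] In \cite{DF} the boundary of $\Omega$ is Lipschitz. We do not need this.
\item[b)] In the arXiv version of \cite{DF}, whose numbering we follow, the second condition in i) is printed with $h$ in place of $-h$. The proof given there uses the sign stated here.
\item[c)] For bounded coefficients, $h$ of one sign and a $\mathcal C^2$ boundary, the solution set is described further in \cite[Theorems 1.5 and 1.6]{DF}. We do not reprove those results.
\end{itemize}
\end{remark}

Let us describe the proof of Theorem \ref{main}. Replacing $u$ by $\frac{\mu}{p-1}u$ and $h$ by $(\frac{\mu}{p-1})^{p-1}h$, we may take $\mu=p-1$. The Hopf--Cole substitution $z=e^u$ then leads to
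\begin{equation}\label{zeq}
-\Delta_pz=\big(h(x)+\lambda c(x)|\ln z|^{p-2}\ln z\big)z^{p-1},\quad z-1\in\Wop.
\end{equation}
As in \cite{JS,DF}, we solve \eqref{zeq} by a local minimization and by a mountain pass. The simplification lies in the two steps that take up most of the proof in \cite{DF}.

The first is to keep $z$ away from $0$. In \cite[Sections 4 and 5]{DF}, an a priori bound and several auxiliary problems produce a lower solution lying under every upper solution, and the nonlinearity is truncated there. The same plan is followed in \cite{DF2}. We just extend the nonlinearity by zero for $z\le0$. Testing with a truncation of $z^{1-p}$ shows that every critical point has a positive lower bound, whatever $\lambda$ is. This test function is borrowed from the classical proofs of the Harnack inequality and the strong maximum principle \cite{T,BP}.

The second is compactness, since the Ambrosetti--Rabinowitz condition fails. The proof of \cite[Lemma 8.1]{DF} normalizes a Cerami sequence, maximizes a second functional along rays, and uses a delicate monotonicity property of the nonlinearity. Here the usual energy identity bounds $\int_\Omega c\,(z^+)^{p-\delta}$ by a power of the norm that is well below $p$, and the Cauchy--Schwarz inequality finishes the proof. Interpolating in this way is an idea of Costa and Magalh\~aes \cite{CM1,CM2}. That the present nonlinearity satisfies their type of growth condition was noticed in \cite{CMa}, although the argument there uses a weaker form of it and again maximizes along rays.

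Apart from standard facts on Sobolev spaces, the only result quoted in the proof of Theorem \ref{main} is the mountain pass theorem.

Section \ref{S2} collects elementary tools. In Section \ref{S3} we define the functional and show that its critical points solve \eqref{P}. Theorem \ref{thP0} is proved in Section \ref{S4} and Theorem \ref{main} in Section \ref{S5}. Section \ref{S6}, on which nothing earlier depends, contains the proof of Theorem \ref{coercive}.

\medbreak
\begin{center}\textbf{Notation.}\end{center}
\begin{enumerate}
\item[1)] We write $X=\Wop$, $\|v\|=\|\nabla v\|_p$ and $v^\pm=\max\{\pm v,0\}$. Integrals are over $\Omega$ unless another set is shown.
\item[2)] We set $r'=r/(r-1)$. Also, $p^*=Np/(N-p)$ if $p<N$, and $p^*=\infty$ otherwise.
\item[3)] The letter $C$ denotes positive constants that may depend on the data and on $\lambda$.
\item[4)] Solutions of \eqref{P} are weak solutions, with test functions in $X\cap\Linfty$. By approximation, this is the same as testing with $\mathcal C_0^\infty(\Omega)$.
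\end{enumerate}

\section{Preliminaries}\label{S2}

Throughout Sections \ref{S2}--\ref{S5} we assume \eqref{A}, with $\mu=p-1$ and, as we may, $q<\infty$. The condition on $q$ gives $pq'<p^*$. We set $\sigma=\min\{1,p-1\}$ and fix $\delta>0$ with
\[
3\delta<\sigma\qquad\text{and}\qquad(p+3\delta)q'<p^*.
\]
The embedding $X\subset L^{(p+3\delta)q'}(\Omega)$ is then compact. By H\"older's inequality, for $b\in L^q(\Omega)$ and $0<r\le p+3\delta$,
\begin{equation}\label{emb}
\int|b|(1+|v|)^r\le C\|b\|_q(1+\|v\|)^r,\qquad\text{and}\qquad\int|b||v_n-v|^r\to0\ \text{ if } v_n\rightharpoonup v\text{ in }X.
\end{equation}
The strict convexity of $\xi\mapsto|\xi|^p$ on $\R^N$ means that
\begin{equation}\label{L}
L(\xi,\eta):=|\xi|^p+(p-1)|\eta|^p-p|\eta|^{p-2}\eta\cdot\xi\ge0,\quad\text{with equality only if }\xi=\eta.
\end{equation}

We need a classical boundedness criterion (compare \cite[Chapter II, \S5]{LU}), whose proof we include.

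\begin{lemma}\label{bounded}
Let $w\in X$ and $0\le B\in L^r(\Omega)$, where $1<r<\infty$ and $pr'<p^*$. If
\[
\int_{\{w>k\}}|\nabla w|^p\le\int_{\{w>k\}}Bw^p\quad\text{for all }k\ge1,
\]
then $w$ is bounded above.
\end{lemma}

\begin{proof}
Fix $s\in(pr',p^*)$ and put $\epsilon=\frac1{pr'}-\frac1s>0$. Let $a(k)$ be the measure of $\{w>k\}$. Writing $w=(w-k)^++k$ on this set, we get from the H\"older and Sobolev inequalities
\[
\|(w-k)^+\|^p\le Ca(k)^{p\epsilon}\|(w-k)^+\|^p+Ck^pa(k)^{1/r'}.
\]
For large $k$ the first term on the right can be absorbed, and so
\[
y(k):=\int(w-k)^+\le C\|(w-k)^+\|\,a(k)^{1-1/s}\le Ck\,a(k)^{1+\epsilon}.
\]
The function $y$ is Lipschitz and $y'=-a$ a.e. If $y$ never vanished, we would have $-\big(y^{\epsilon/(1+\epsilon)}\big)'\ge C^{-1}k^{-1/(1+\epsilon)}$ for a.e. large $k$. This is impossible, since the right-hand side is not integrable at infinity.
\end{proof}

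\begin{theorem}[Mountain pass theorem \cite{AR}]\label{MP}
Let $I\in\mathcal C^1(X,\R)$ satisfy the Palais--Smale condition: every sequence with $I(v_n)$ bounded and $I'(v_n)\to0$ has a convergent subsequence. Suppose that $\|e\|>R>0$ and that $d:=\inf_{\|v\|=R}I(v)>\max\{I(0),I(e)\}$. Then $I$ has a critical value that is at least $d$.
\end{theorem}

\section{The functional setting}\label{S3}

Let $g(s)=s^{p-1}|\ln s|^{p-2}\ln s$ for $s>0$ and $g(s)=0$ for $s\le0$. This function is continuous on $\R$. Put
\[
G(s)=\int_1^sg(t)\,dt,\qquad H(s)=(s-1)g(s)-pG(s).
\]

\begin{lemma}\label{g}
For all $s\in\R$ we have:
\begin{enumerate}
\item[i)] $|g(s)|\le C\big(1+(s^+)^{p-1+\delta}\big)$ and $0\le G(s)\le C\big(1+(s^+)^{p+\delta}\big)$;
\item[ii)] $H(s)\ge(s^+)^{p-\delta}-C$.
\end{enumerate}
Moreover, $G(s)/s^p\to+\infty$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
Part i) and the last claim are immediate from the definitions. For $s>1$,
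\[
\big(sg(s)-pG(s)\big)'=(p-1)s^{p-1}(\ln s)^{p-2}.
\]
By l'H\^opital's rule, $(sg(s)-pG(s))/s^{p-\delta}\to+\infty$ as $s\to+\infty$, while $g(s)/s^{p-\delta}\to0$ because $\delta<1$. Since $H$ is continuous on $\R$ and constant on $(-\infty,0]$, ii) follows.
\end{proof}

For $v\in X$ we always write $z=1+v$. For $\lambda\in\R$, define
\[
I_\lambda(v)=\frac1p\|v\|^p-\frac1p\int h\,(z^+)^p-\lambda\int c\,G(z),\qquad f(x,s)=h(x)(s^+)^{p-1}+\lambda c(x)g(s).
\]
By \eqref{emb} and Lemma \ref{g}, $I_\lambda$ is of class $\mathcal C^1$ and sequentially weakly lower semicontinuous on $X$. Its critical points are characterized by
\begin{equation}\label{crit}
\int|\nabla z|^{p-2}\nabla z\cdot\nabla\theta=\int f(x,z)\,\theta\quad\text{for all }\theta\in X.
\end{equation}

\begin{prop}\label{link}
Let $\lambda\in\R$ and let $v$ be a critical point of $I_\lambda$. Then $z$ lies between two positive constants, and $u=\ln z$ solves \eqref{P}.
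\end{prop}

\begin{proof}
\noindent\textbf{Step 1:} \textit{$z$ is bounded above.}

Take $\theta=(v-k)^+$ in \eqref{crit}, with $k\ge1$. Since $z\le2v$ on $\{v>k\}$,
\[
\int_{\{v>k\}}|\nabla v|^p\le\int_{\{v>k\}}Bv^p,\qquad B=2^{p-1}\big(|h|+|\lambda|c\,(\ln(1+|v|))^{p-1}\big).
\]
All positive powers of $\ln(1+|v|)$ are integrable. Hence $B\in L^r(\Omega)$ for every $r<q$, and Lemma \ref{bounded} applies with $r$ close to $q$.

\medbreak
\noindent\textbf{Step 2:} \textit{$z$ has a positive lower bound.}

Let $w=(\ln z)^-$ where $z>0$, and $w=+\infty$ where $z\le0$. For $j\ge1$ and $0\le k<j$, set
\[
z_j=\max\{z,e^{-j}\},\qquad w_j=(\ln z_j)^-=\min\{w,j\},\qquad\theta=\big(z_j^{1-p}-e^{(p-1)k}\big)^+.
\]
Both $w_j$ and $\theta$ are Lipschitz functions of $v$ that vanish at $v=0$, so they belong to $X$. Outside $\{w>k\}$ we have $\theta=0$, and on this set
\[
|\nabla z|^{p-2}\nabla z\cdot\nabla\theta=-(p-1)|\nabla w_j|^p,\qquad0\le\theta\le z_j^{1-p}.
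\]
Recall that $f(x,z)=0$ where $z\le0$. Where $0<z<1$, we have $z\le z_j$, and also $z|\ln z|\le z_jw_j$ because $s|\ln s|$ increases on $(0,e^{-1}]$. Therefore \eqref{crit} gives
\begin{equation}\label{log}
(p-1)\int_{\{w>k\}}|\nabla w_j|^p\le\int_{\{w>k\}}\big(|h|+|\lambda|c\,w_j^{p-1}\big).
\end{equation}

For $k=0$, this and \eqref{emb} yield $\|w_j\|^p\le C(1+\|w_j\|)^{p-1}$. Thus $\{w_j\}$ is bounded in $X$, and its increasing limit $w$ belongs to $X$. Now fix $k\ge1$ and let $j\to\infty$ in \eqref{log}. We obtain the hypothesis of Lemma \ref{bounded} with $B=(|h|+|\lambda|c)/(p-1)$ and $r=q$. So $w$ is bounded, and $z\ge e^{-\|w\|_\infty}$.

\medbreak
\noindent\textbf{Step 3:} \textit{Conclusion.}

By the previous steps, $u=\ln z\in X\cap\Linfty$. For $\psi\in X\cap\Linfty$ we may take $\theta=z^{1-p}\psi$ in \eqref{crit}, which gives
\[
\int|\nabla u|^{p-2}\nabla u\cdot\nabla\psi-(p-1)\int|\nabla u|^p\psi=\int\big(h+\lambda c|u|^{p-2}u\big)\psi.\qedhere
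\]
\end{proof}

\section{A criterion for the solvability of $(P_0)$}\label{S4}

Let $Q(\psi)=\|\psi\|^p-\int h|\psi|^p$, so that $m_p=\inf_{\|\psi\|=1}Q(\psi)$. As in \cite[Proposition 7.1]{DF}, the next proof starts from Picone's identity \cite{AH}. We treat the equality case directly, which avoids any regularity or positivity theory for eigenfunctions.

\begin{prop}\label{nec}
If $(P_0)$ has a solution $u$, then $m_p>0$.
\end{prop}

\begin{proof}
For $\psi\in X\cap\Linfty$, testing $(P_0)$ with $|\psi|^p$ gives $Q(\psi)=\int L(\nabla\psi,\psi\nabla u)$. By truncation, \eqref{L} and Fatou's lemma,
\[
Q(\psi)\ge\int L(\nabla\psi,\psi\nabla u)\ge0\quad\text{for all }\psi\in X.
\]
If $Q(\psi)=0$, then $\nabla\psi=\psi\nabla u$ a.e. Hence $\|\ln(1+n|\psi|)\|\le\|u\|$ for every $n$, and Poincar\'e's inequality forces $\psi=0$. Thus $\int h|\psi|^p<1$ whenever $\|\psi\|\le1$. By \eqref{emb}, this integral attains its maximum $\kappa$ on the closed unit ball of $X$. So $m_p\ge1-\kappa>0$.
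\end{proof}

\begin{lemma}\label{I0}
If $m_p>0$ and $m=\min\{1,m_p\}$, then
\[
I_0(v)\ge\frac mp\|v\|^p-C(1+\|v\|)^{p-1}\quad\text{for all }v\in X.
\]
\end{lemma}

\begin{proof}
We have $\|v\|^p-\int h(v^+)^p=Q(v^+)+\|v^-\|^p\ge m\|v\|^p$ and $0\le(z^+)^p-(v^+)^p\le p(1+|v|)^{p-1}$. It remains to use \eqref{emb}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thP0}}]
One implication is Proposition \ref{nec}. If $m_p>0$, then $I_0$ is coercive by Lemma \ref{I0}. It therefore has a minimizer, which gives a solution by Proposition \ref{link}.
\end{proof}

\section{The Palais--Smale condition and the proof of Theorem \ref{main}}\label{S5}

\begin{prop}\label{PS}
If $m_p>0$, then $I_\lambda$ satisfies the Palais--Smale condition for every $\lambda>0$.
\end{prop}

\begin{proof}
Suppose that $I_\lambda(v_n)$ is bounded and $I_\lambda'(v_n)\to0$. Put $z_n=1+v_n$ and $t_n=1+\|v_n\|$.

\medbreak
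\noindent\textbf{Step 1:} \textit{The sequence is bounded.}

Directly from the definitions,
\[
pI_\lambda(v_n)-\langle I_\lambda'(v_n),v_n\rangle=\lambda\int c\,H(z_n)-\int h\,(z_n^+)^{p-1}.
\]
The left-hand side is at most $Ct_n$. By Lemma \ref{g} ii) and \eqref{emb},
\[
\int c\,(z_n^+)^{p-\delta}\le C\big(t_n+t_n^{p-1}\big)\le Ct_n^{p-\sigma}.
\]
The Cauchy--Schwarz inequality and \eqref{emb} now give
\[
\int c\,(z_n^+)^{p+\delta}\le\Big(\int c\,(z_n^+)^{p-\delta}\Big)^{1/2}\Big(\int c\,(z_n^+)^{p+3\delta}\Big)^{1/2}\le Ct_n^{\,p-(\sigma-3\delta)/2}.
\]
Hence, by Lemma \ref{I0} and Lemma \ref{g} i),
\[
\frac mp\|v_n\|^p\le I_\lambda(v_n)+\lambda\int c\,G(z_n)+Ct_n^{p-1}\le Ct_n^{\,p-(\sigma-3\delta)/2}+Ct_n^{p-1}.
\]
Both exponents on the right are less than $p$, so $\{v_n\}$ is bounded.

\medbreak
\noindent\textbf{Step 2:} \textit{A subsequence converges.}

We may assume that $v_n\rightharpoonup v$. Let $b=|h|+c$. Since $|f(x,z_n)|\le Cb\,(1+|v_n|)^{p-1+\delta}$, H\"older's inequality for the measure $b\,dx$ and \eqref{emb} show that $\int f(x,z_n)(v-v_n)\to0$. Consequently $\int|\nabla v_n|^{p-2}\nabla v_n\cdot\nabla(v-v_n)\to0$, and
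\[
0\le\int L(\nabla v,\nabla v_n)=\|v\|^p-\|v_n\|^p+o(1).
\]
As $X$ is uniformly convex, $v_n\to v$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Proposition \ref{nec}, $m_p>0$. Lemma \ref{I0} provides $R>0$ such that $I_0(v)\ge I_0(0)+2$ for $\|v\|=R$. The integral $\int c\,G(z)$ is bounded on this sphere, and $I_\lambda(0)=I_0(0)$ because $G(1)=0$. So there is $\Lambda>0$ such that, for $0<\lambda<\Lambda$,
\begin{equation}\label{sphere}
I_\lambda(v)\ge I_\lambda(0)+1\quad\text{whenever }\|v\|=R.
\end{equation}
Fix such a $\lambda$. The functional $I_\lambda$ attains its minimum on the closed ball of radius $R$ at some $v_1$. By \eqref{sphere}, $v_1$ is an interior point. It is thus a critical point, and $I_\lambda(v_1)\le I_\lambda(0)$.

Next, choose $\psi\in X$ with $\psi\ge0$ and $c\psi\not\equiv0$. By \eqref{emb}, Lemma \ref{g} and Fatou's lemma,
\[
\frac{I_\lambda(t\psi)}{t^p}\le C-\lambda\int c\,\frac{G(1+t\psi)}{t^p}\to-\infty\quad\text{as }t\to+\infty.
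\]
In view of \eqref{sphere} and Proposition \ref{PS}, Theorem \ref{MP} applies with $e=t\psi$ and $t$ large. It gives a critical point $v_2$ with $I_\lambda(v_2)\ge I_\lambda(0)+1$, so that $v_2\ne v_1$. By Proposition \ref{link}, $\ln(1+v_1)$ and $\ln(1+v_2)$ are two distinct solutions of \eqref{P}.
\end{proof}

\section{The case $\lambda\le0$}\label{S6}

We call $\alpha\in X\cap\Linfty$ a \emph{lower solution} of \eqref{P} if it satisfies the weak formulation with $\le$ in place of $=$ for all non-negative test functions. \emph{Upper solutions} are defined with $\ge$. For non-constant $\mu$ we use the following special case of the theorem of Boccardo, Murat and Puel \cite{BMP88}.

\begin{theorem}\label{BMP}
Let $c,h\in L^1(\Omega)$ and $\mu\in\Linfty$. If \eqref{P} has a lower solution $\alpha$ and an upper solution $\beta$ with $\alpha\le\beta$, then it has a solution between them.
\end{theorem}

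The test function in Step 1 below and the reduction in Step 3 are taken from \cite[Sections 3 and 6]{DF}.

\begin{proof}[\textbf{Proof of Theorem \ref{coercive}}]
In the first two steps $\mu$ is a positive constant, normalized to be $p-1$.

\medbreak
\noindent\textbf{Step 1:} \textit{A lower solution $\alpha$ and an upper solution $\beta$ satisfy $\alpha\le\beta$. In particular, ii) holds.}

Test both inequalities with $\psi=(e^{p\alpha}-e^{p\beta})^+$ and subtract. This gives
\[
\int_{\{\alpha>\beta\}}\Big(e^{p\alpha}L(\nabla\alpha,\nabla\beta)+e^{p\beta}L(\nabla\beta,\nabla\alpha)\Big)\le\lambda\int c\,\big(|\alpha|^{p-2}\alpha-|\beta|^{p-2}\beta\big)\psi\le0.
\]
By \eqref{L}, $\nabla(\alpha-\beta)^+=0$. Hence $(\alpha-\beta)^+=0$.

\medbreak
\noindent\textbf{Step 2:} \textit{If $M_\lambda(h)>0$, then \eqref{P} has a solution.}

The sets $K_n=\{\psi\in X:\|\psi\|\le1,\ \int(h+n\lambda c)|\psi|^p\ge1\}$ are weakly compact and decrease with $n$. A common point $\psi$ would satisfy $\psi\ne0$, $\lambda c\psi=0$ and $Q(\psi)\le0$, contrary to $M_\lambda(h)>0$. So some $K_n$ is empty. Since $\int(h+n\lambda c)|\psi|^p$ attains its maximum on the closed unit ball, $M_0(h+n\lambda c)>0$. By Lemma \ref{g}, $G(s)\ge\frac np(s^+)^p-C$, and hence
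\[
I_\lambda(v)\ge\frac1p\|v\|^p-\frac1p\int(h+n\lambda c)(z^+)^p-C.
\]
The right-hand side is coercive by Lemma \ref{I0}, applied to $h+n\lambda c$. Thus $I_\lambda$ has a minimizer, and Proposition \ref{link} yields a solution.

\medbreak
\noindent\textbf{Step 3:} \textit{Proof of i).}

Choose constants $\mu_\pm>0$ with $-\mu_-\le\mu\le\mu_+$ and $M_\lambda\big(\pm(\frac{\mu_\pm}{p-1})^{p-1}h\big)>0$. We may take $\mu_\pm=\|\mu^\pm\|_\infty$ when this number is positive. Otherwise any small $\mu_\pm$ will do, by \eqref{emb}. By Step 2, the problem with data $(\mu_+,h)$ has a solution $\beta$, and the problem with data $(\mu_-,-h)$ has a solution $-\alpha$. Then $\alpha$ is a lower solution and $\beta$ an upper solution of \eqref{P}. Since $\alpha$ is also a lower solution for the data $(\mu_+,h)$, Step 1 gives $\alpha\le\beta$. Theorem \ref{BMP} completes the proof.
\end{proof}

\end{document}
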